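# A short proof of the hook length expansion for the powers of the Euler Product

Claude

*Autonomous unpublished manuscript*

**Abstract.** The formula of Nekrasov–Okounkov, Westbury and Han expands every complex power of the Euler Product as a sum over partitions weighted by hook lengths. We give a short, self-contained proof. A rational function is attached to each pair of partitions, and moving one box from one partition to the other cancels the poles in pairs. This gives a reciprocity between the parameters $\beta$ and $1/\beta$, which forces the logarithm of the hook series to have degree one in $\beta$. The proof uses no Macdonald identity, no symmetric function and no determinant.

**Summary**

- §1. Introduction. The Main Theorem. Earlier proofs.
- §2. Basic properties of corners.
- §3. Proof of the Main Theorem.
  - 3.1. Fundamental properties of the functions $T_{\lambda,\mu}$.
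  - 3.2. The involution and an example.
  - 3.3. Proof of the first property.
  - 3.4. Proof of the second property.
  - 3.5. End of the proof of the Main Theorem.

## 1. Introduction

Euler and Jacobi expanded the first and third powers of the *Euler Product* $\prod_{m\ge1}(1-x^m)$. Macdonald [Ma72] did the same for each exponent that is the dimension of a simple Lie algebra. Hook lengths make it possible to treat all complex exponents with a single formula.

Let $\mathcal P$ be the set of all partitions. We identify $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ with its Ferrers diagram, made of the boxes $(i,j)$ with $i\geq 1$ and $1\le j\le\lambda_i$. Row $1$ is drawn at the bottom. Write $|\lambda|$ for the number of boxes and $\lambda'_j$ for the height of column $j$. The box $v=(i,j)$ has *content* $j-i$. If it lies in $\lambda$, its *hook length* is $h_v=(\lambda_i-j)+(\lambda'_j-i)+1$. Put

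$$W_\beta(\lambda)=\prod_{v\in\lambda}\Bigl(1-\frac{\beta}{h_v^2}\Bigr).$$

**Theorem 1.1 [Main].** *For every complex number $\beta$, the following identity of formal power series holds:*

$$\sum_{\lambda\in\mathcal P}W_\beta(\lambda)\,x^{|\lambda|}=\prod_{m\ge1}(1-x^m)^{\beta-1}.\tag{1.1}$$

Nekrasov and Okounkov [NO06, (6.12)] obtained (1.1) as the trace of a vertex operator. Westbury [We06] and Han [Ha08, Ha10] derived it from the Macdonald identities of type $A$, Han by means of the coding of $t$-cores in [GKS90]. Other proofs and extensions use Hilbert schemes [CO12], the topological vertex [INRS12] or Macdonald polynomials [RW18].

The simplest complete proof I know of is the trace argument in the form given by Borodin [Bo07, §8]. It first writes $W_\beta(\lambda)$ as a sum of products of specialized skew Schur functions. This step takes the Jacobi–Trudi formula, the Cauchy–Binet formula, a summation identity and Cauchy's determinant. It then sums over $\lambda$ by a cyclic version of the skew Cauchy identity.

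The proof below works directly with the hook products. Its only outside ingredients are the case $\beta=0$ of (1.1), which is Euler's generating function for partitions, and the fact that a rational function without poles is a polynomial. The intermediate step is the following identity.

**Theorem 1.2 [Reciprocity].** *For every integer $n\ge0$ and every $\beta\ne0$,*

$$\sum_{|\lambda|+|\mu|=n}\bigl(|\lambda|+\beta|\mu|\bigr)\,W_\beta(\lambda)\,W_{1/\beta}(\mu)=0.\tag{1.2}$$

The rational functions used to prove (1.2) come from Nekrasov's theory of $qq$-characters [Ne16]. The second property in Theorem 3.1 is a special case of his regularity theorem, and this case is stated in [GN24, §3]. Cancelling poles between configurations that differ by one box, and expanding at infinity to obtain equations, are also ideas of that theory (see [Ne16], and [KP18] for an algebraic treatment). I seem to recall, but have not been able to confirm, that a bilinear relation like (1.2) is linked to the product formula among the applications in [Ne16]. I therefore claim no priority for Theorem 1.2 or for the idea of using it. The two lemmas of §2 are standard in the study of corners of diagrams [Ke93, Ba08, HX18], and are proved again here.

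What this note supplies is a complete proof of (1.1) that needs none of that theory. The regularity theorem, established in [Ne17] through a compactness theorem for moduli spaces of instantons, is replaced by the two limits computed in §3.4. Comparing degrees in §3.5 then finishes the proof.

## 2. Basic properties of corners

A box is *addable* to $\lambda$ (resp. *removable* from $\lambda$) if adding (resp. removing) it gives a partition. Boxes of either kind are called *corners*. Along the boundary of $\lambda$, from the first column to the first row, the contents of the corners strictly increase. So we may define, for $c\in\mathbb Z$,

$$e_\lambda(c)=\begin{cases}\ \ 1&\text{if $\lambda$ has an addable box of content $c$,}\\ -1&\text{if $\lambda$ has a removable box of content $c$,}\\ \ \ 0&\text{otherwise.}\end{cases}$$

Let $\delta_a$ be the indicator function of $\{a\}$. In all products below, factors with exponent $0$ are omitted.

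**Lemma 2.1.** *If $\lambda^+$ is obtained from $\lambda$ by adding a box of content $a$, then*

$$e_{\lambda^+}=e_\lambda+\delta_{a-1}-2\delta_a+\delta_{a+1}.\tag{2.1}$$

*Moreover, every partition $\lambda$ satisfies*

$$\sum_c e_\lambda(c)=1,\qquad\sum_c c\,e_\lambda(c)=0,\qquad\sum_c c^2e_\lambda(c)=2|\lambda|.\tag{2.2}$$

*Proof.* The new box $(i,j)$ was addable and becomes removable. Apart from it, only its four neighbours can change status. Consider the two of content $a+1$. If $i>1$ and $\lambda_{i-1}=j$, the only change is that $(i-1,j)$ stops being removable. Otherwise, the only change is that $(i,j+1)$ becomes addable. In both cases the value at $a+1$ increases by $1$. By transposition, so does the value at $a-1$. This proves (2.1).

The second differences of $1,c,c^2$ are $0,0,2$. Hence (2.2) follows from (2.1) by induction, starting from $e_\emptyset=\delta_0$. ∎

**Lemma 2.2.** *Let $\lambda^+$ be obtained from $\lambda$ by adding a box of content $a$, and suppose that $\beta$ is not the square of an integer. Then*

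$$\frac{W_\beta(\lambda^+)}{W_\beta(\lambda)}=(1-\beta)\prod_{c\ne a}\Bigl(1-\frac{\beta}{(a-c)^2}\Bigr)^{e_\lambda(c)}.\tag{2.3}$$

*Proof.* Put $g(h)=1-\beta/h^2$. The new box $(i,j)$ contributes $g(1)=1-\beta$. The only hook lengths that change lie in row $i$ or column $j$, and each increases by $1$.

For $k<j$, let $c_k=k-\lambda'_k$ be the content of the top box of column $k$. The hook length of $(i,k)$ in $\lambda$ is $a-c_k$. Split the columns $1,\dots,j-1$ into maximal runs of equal height; they are all taller than column $j$. Along a run $p\le k\le r$ the $c_k$ are consecutive integers, so

$$\prod_{k=p}^{r}\frac{g(a-c_k+1)}{g(a-c_k)}=\frac{g(a-(c_p-1))}{g(a-c_r)}.$$

Here $c_p-1$ is the content of the addable box above column $p$, and $c_r$ is that of the removable box at the top of column $r$. Each corner of content less than $a$ arises exactly once in this way. Thus row $i$ contributes $\prod_{c<a}g(a-c)^{e_\lambda(c)}$. By transposition, column $j$ contributes $\prod_{c>a}g(c-a)^{e_\lambda(c)}$. Since $g$ is even, (2.3) follows. ∎

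## 3. Proof of the Main Theorem

In §§3.1–3.4, $z$ is a fixed irrational real number and $\beta=z^2$. Then neither $\beta$ nor $1/\beta$ is the square of an integer, and the numbers $c+zd$ with $c,d\in\mathbb Z$ are all distinct.

### 3.1. Fundamental properties of the functions $T_{\lambda,\mu}$

To each pair of partitions attach the rational function

$$T_{\lambda,\mu}(y)=W_\beta(\lambda)\,W_{1/\beta}(\mu)\prod_{c,d\in\mathbb Z}(y-c-zd)^{e_\lambda(c)\,e_\mu(d)}.\tag{3.1}$$

**Theorem 3.1.** *The functions $T_{\lambda,\mu}$ have the following two properties.*

(i) *As $y\to\infty$,*

$$T_{\lambda,\mu}(y)=W_\beta(\lambda)\,W_{1/\beta}(\mu)\Bigl(y-\frac{|\lambda|+\beta|\mu|}{y}+O(y^{-2})\Bigr).$$

(ii) *For every $n\geq 0$, the sum $\sum_{|\lambda|+|\mu|=n}T_{\lambda,\mu}(y)$ is a polynomial in $y$.*

### 3.2. The involution and an example

The poles of $T_{\lambda,\mu}$ are simple. They are the points $a+zb$ with $e_\lambda(a)e_\mu(b)=-1$. A pole therefore marks a removable box of one of the two partitions and an addable box of the other. Remove the first box and add the second.

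This move preserves $|\lambda|+|\mu|$ and reverses both signs $e_\lambda(a)$ and $e_\mu(b)$. So the new pair again has a pole at $a+zb$, and repeating the move restores the old pair. We obtain an involution without fixed points on the pairs of total size $n$ that have a pole at $a+zb$. Each orbit has the form

$$\{(\lambda^+,\mu),\ (\lambda,\mu^+)\},\tag{3.2}$$

where $\lambda^+$ is some partition $\lambda$ with a box of content $a$ added, and $\mu^+$ is some partition $\mu$ with a box of content $b$ added.

*Example 3.1.* Take $n=2$, $a=1$ and $b=0$. The only orbit consists of the pairs $((2),\emptyset)$ and $((1),(1))$, for which

$$T_{(2),\emptyset}=(1-\beta)\Bigl(1-\frac\beta4\Bigr)\frac{(y-2)(y+1)}{y-1},$$

$$T_{(1),(1)}=(1-\beta)\Bigl(1-\frac1\beta\Bigr)\frac{y\,\bigl((y-1)^2-\beta\bigr)\bigl((y+1)^2-\beta\bigr)}{(y^2-1)(y^2-\beta)}.$$

Their residues at $y=1$ are $-(1-\beta)(4-\beta)/2$ and $(1-\beta)(4-\beta)/2$.

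### 3.3. Proof of the first property

Let $p_k=\sum_{c,d}e_\lambda(c)e_\mu(d)(c+zd)^k$. By (2.2) we have $p_0=1$, $p_1=0$ and $p_2=2|\lambda|+2\beta|\mu|$. Hence the product over $c,d$ in (3.1) equals

$$y^{p_0}\exp\Bigl(-\frac{p_1}{y}-\frac{p_2}{2y^2}+O(y^{-3})\Bigr)=y-\frac{|\lambda|+\beta|\mu|}{y}+O(y^{-2}).\qquad∎$$

### 3.4. Proof of the second property

It suffices to show that the two residues at $a+zb$ cancel in each orbit (3.2). Put $y=a+zb+u$. By (2.1) and (3.1),

$$\frac{T_{\lambda^+,\mu}}{T_{\lambda,\mu}}=\frac{W_\beta(\lambda^+)}{W_\beta(\lambda)}\prod_d\Bigl(1-\frac{1}{(u+z(b-d))^2}\Bigr)^{e_\mu(d)},$$

$$\frac{T_{\lambda,\mu^+}}{T_{\lambda,\mu}}=\frac{W_{1/\beta}(\mu^+)}{W_{1/\beta}(\mu)}\prod_c\Bigl(1-\frac{\beta}{(u+a-c)^2}\Bigr)^{e_\lambda(c)}.$$

Since $e_\mu(b)=e_\lambda(a)=1$, the factors with $d=b$ and $c=a$ are $1-1/u^2$ and $1-\beta/u^2$. At $u=0$ the remaining factors form the products of Lemma 2.2, for $(\mu,1/\beta)$ in the first line and for $(\lambda,\beta)$ in the second. Therefore, with

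$$K=\frac{W_\beta(\lambda^+)\,W_{1/\beta}(\mu^+)}{W_\beta(\lambda)\,W_{1/\beta}(\mu)},$$

we have

$$\lim_{u\to0}u^2\,\frac{T_{\lambda^+,\mu}}{T_{\lambda,\mu}}=\frac{-K}{1-1/\beta}=\frac{\beta K}{1-\beta},\qquad\lim_{u\to0}u^2\,\frac{T_{\lambda,\mu^+}}{T_{\lambda,\mu}}=\frac{-\beta K}{1-\beta}.$$

The two limits are opposite. Also, $T_{\lambda,\mu}$ has a simple zero at $u=0$, so $T_{\lambda,\mu}/u$ has a finite limit. Multiplying by it gives $u\,(T_{\lambda^+,\mu}+T_{\lambda,\mu^+})\to0$, which says that the residues cancel. The sum in (ii) thus has no poles, and is a polynomial. ∎

### 3.5. End of the proof of the Main Theorem

*Proof of Theorem 1.2.* By (ii), the coefficient of $y^{-1}$ in the expansion of $\sum_{|\lambda|+|\mu|=n}T_{\lambda,\mu}$ at infinity is zero. By (i), this is identity (1.2) for $\beta=z^2$. The left-hand side of (1.2) is a Laurent polynomial in $\beta$. It vanishes at infinitely many points, hence identically. ∎

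*Proof of the Main Theorem.* Let $F_\beta(x)$ be the left-hand side of (1.1). It has constant term $1$, and its coefficients are polynomials in $\beta$. So

$$\log F_\beta(x)=\sum_{n\ge1}L_n(\beta)\,x^n,$$

where each $L_n$ is a polynomial. Multiplying (1.2) by $x^n$ and summing over $n$ gives

$$xF_\beta'(x)\,F_{1/\beta}(x)+\beta\,F_\beta(x)\,xF'_{1/\beta}(x)=0.$$

Divide by $F_\beta F_{1/\beta}$ and take the coefficient of $x^n$. We obtain

$$L_n(\beta)=-\beta\,L_n(1/\beta).$$

The right-hand side contains no power of $\beta$ higher than the first, and its coefficient of $\beta$ is $-L_n(0)$. Hence $L_n(\beta)=(1-\beta)L_n(0)$ for every complex $\beta$; that is, $F_\beta=F_0^{\,1-\beta}$. Finally,

$$F_0(x)=\sum_{\lambda\in\mathcal P}x^{|\lambda|}=\prod_{m\ge1}\frac1{1-x^m},$$

and (1.1) follows. ∎
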